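\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}^{1}}
\newcommand{\Fav}{\mathrm{Fav}}
\newcommand{\Bad}{\mathrm{Bad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\title[Sets with nearly maximal Favard length]{Sets with nearly maximal Favard length:\\ a short proof with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a subset $E$ of the unit disc has finite length, and that its Favard length is within $\delta \leq 1$ of that of an equally long line segment. Chang, D\k{a}browski, Orponen and Villa showed that all of $E$, apart from a set of length $\epsilon$, lies on one $\epsilon$-Lipschitz graph, where $\epsilon = C\delta^{1/70}$. We give a short proof of their theorem. It yields $\epsilon = C\delta^{1/5}$, and the exponent $1/5$ is optimal.
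\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $\theta \in \R$, write $e_{\theta} = (\cos\theta,\sin\theta)$ and $\pi_{\theta}(x) = x \cdot e_{\theta}$. The Favard length of an $\HH$ measurable set $E \subset \R^{2}$ with $\HH(E) < \infty$ is
\[ \Fav(E) = \int_{0}^{\pi} \HH(\pi_{\theta}(E)) \, d\theta. \]
A line segment $L$ has $\Fav(L) = 2\HH(L)$, and no set of the same length has larger Favard length (see Lemma \ref{l:defect}). Chang, D\k{a}browski, Orponen and Villa \cite[Theorem 1.1]{CDOV} proved that the near-extremisers are almost contained in nearly flat Lipschitz graphs. Their result is the following theorem, with $\epsilon^{70}$ in place of $\epsilon^{5}$. Graphs may be taken over any line in the plane.

\begin{thm}\label{main}
There is an absolute constant $C \geq 1$ with the following property. Let $\epsilon \in (0,1]$ and $\delta = \epsilon^{5}/C$. Suppose that $E \subset B(1)$ is $\HH$ measurable, $\HH(E) < \infty$, and
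\begin{equation}\label{hyp} \Fav(E) \geq \Fav(L) - \delta, \end{equation}
where $L$ is a segment of length $\HH(E)$. Then $\HH(E \setminus \Gamma) \leq \epsilon$ for some $\epsilon$-Lipschitz graph $\Gamma$.
\end{thm}

Since $\epsilon^{70} \leq \epsilon^{5}$, this contains the theorem of \cite{CDOV}.\footnote{For $\epsilon > 1$, the existence of a suitable $\delta$ follows from the case $\epsilon = 1$. The power laws, here and in \cite{CDOV}, only concern bounded $\epsilon$: every set of length $\delta/2$ satisfies \eqref{hyp}, whereas an $\epsilon$-Lipschitz graph has length at most $2(1 + \epsilon)$ inside $B(1)$.} In fact, we show that under \eqref{hyp} with any $\delta \in (0,1]$, and for every $\alpha \in (0,1]$, there is an $\alpha$-Lipschitz graph $\Gamma$ such that
\begin{equation}\label{twoPar} \HH(E \setminus \Gamma) \lesssim (\delta/\alpha^{2})^{1/3}. \end{equation}
A union of two segments shows that the exponents in Theorem \ref{main} and \eqref{twoPar} cannot be improved.

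The proof in \cite{CDOV}, which is the only earlier one we know of, cuts $E$ into small graphs and sorts them by direction at two angular scales. Each class is placed on a Lipschitz graph by a conical density argument, and a separate transversality argument then excludes the presence of two substantial classes. We replace this scheme by one inequality. If $\tau(y)$ is the tangent of $E$ at $y$, then for most $x \in E$,
\[ \int_{E \cap B(x,r)} \sin \angle(\tau(y),y - x) \, d\HH(y) \ll r, \qquad r > 0. \]
No direction is singled out here, so nothing needs to be sorted. Averaging the inequality over $x$ shows that the tangents are nearly parallel. Adding it for two points shows that steep chords are rare.

Several ingredients have a history. The first reduction is the one in \cite[Sections 2 and 3]{CDOV}. Lemma \ref{l:cones} is a tangent-weighted, contrapositive form of Besicovitch's alternative \cite{Bes}, which is also used in \cite[Section 4]{CDOV}. The choice of strips in Section \ref{s:graph} comes from Besicovitch's two cones argument, as presented in \cite[Lemma 15.14]{Mat} and \cite[Section 4]{CDOV}. Maximal functions were used to quantify the projection theorem by Tao \cite{Tao}, and bounds for projections are turned into bounds for cones in \cite{MO,Dab1}. The sine of the angle between a chord and a tangent appears in the formula of \cite[Appendix]{CDOV}; see also \cite{Ste}. What we add is the inequality above and the direct passage from it to the graph.

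For Ahlfors regular sets, much weaker information on projections already produces a big piece of a Lipschitz graph. We refer to \cite{MO,Orp,Dab1}, and especially to D\k{a}browski \cite{Dab2}, who only assumes $\Fav(E) \gtrsim \HH(E)$. None of these results is used below.

\subsection{Outline of the paper}
Section \ref{s:prelim} lists the classical tools and expresses the difference $\Fav(L) - \Fav(E)$ through multiplicities of projections. In Section \ref{s:main} we deduce Theorem \ref{main} from Propositions \ref{p:flat} and \ref{p:graph}, which are proved in Sections \ref{s:flat} and \ref{s:graph}. The example showing sharpness is in Section \ref{s:example}.

\section{Preliminaries from measure theory}\label{s:prelim}

\subsection{Notation}
Balls $B(x,r)$ are closed, and $B(1) = B(0,1)$. We write $f \lesssim g$ if $f \leq Cg$ with $C$ absolute, and $|A|$ for the Lebesgue measure of a subset of $\R$ or of $\T = \R/\pi\mathbb{Z}$. The sine of the angle between the lines spanned by $u,w \in \R^{2} \setminus \{0\}$ is denoted
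\[ \sigma(u,w) = \frac{|\det(u,w)|}{|u||w|}. \]
In integrals we ignore the null set where an argument of $\sigma$ vanishes. Since $|\sin(a + b)| \leq |\sin a| + |\sin b|$, we have the triangle inequality
\begin{equation}\label{triangle} \sigma(u,w) \leq \sigma(u,z) + \sigma(z,w). \end{equation}

\subsection{Two facts on the real line}
For $f \in L^{1}(\R)$, the maximal function $Mf(t) = \sup_{h > 0} \frac{1}{2h}\int_{t - h}^{t + h} |f|$ satisfies $|\{Mf > 1\}| \lesssim \|f\|_{1}$. We also use the Besicovitch covering theorem: if every point of a bounded set $A \subset \R$ is the centre of an interval from a given family of compact non-degenerate intervals, then a countable subfamily covers $A$ with overlap $\lesssim 1$. For both, see \cite[Chapter 2]{Mat}.

\subsection{The area formula and the Favard defect}\label{ss:area}
Let $E \subset \R^{2}$ be $\HH$ measurable with $\HH(E) < \infty$. By \cite[Theorems 15.6 and 15.21]{Mat} and inner regularity, there is a set $R \subset E$, which is a countable disjoint union of compact subsets of $C^{1}$ arcs, such that $E \setminus R$ is purely unrectifiable. The unit tangents of the arcs define a Borel map $\tau \colon R \to S^{1}$. Put
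\[ \mu = \HH|_{R}, \qquad N_{\theta}(t) = \#(R \cap \pi_{\theta}^{-1}\{t\}), \qquad f_{\theta} = \max\{N_{\theta} - 1,0\}. \]
As $R$ is $\sigma$-compact, so are the sets $\{(\theta,t) : N_{\theta}(t) \geq k\}$. Hence $N_{\theta}(t)$ is a Borel function of $(\theta,t)$. The area formula \cite[Theorem 3.2.22]{Fed} says that for every $\theta$ and every Borel set $A \subset \R$,
\begin{equation}\label{area} \int_{\pi_{\theta}^{-1}(A)} |\pi_{\theta}(\tau(y))| \, d\mu(y) = \int_{A} N_{\theta}(t) \, dt. \end{equation}
In particular, $N_{\theta}$ and $f_{\theta}$ are integrable.

Exactly as in \cite{CDOV}, we dispose of $E \setminus R$ with the classical Besicovitch projection theorem (\cite{Bes}, \cite[Theorem 18.1]{Mat}): if a purely unrectifiable $\HH$ measurable set has finite length, then almost all of its projections are null.

\begin{lemma}[The Favard defect]\label{l:defect}
With the notation above,
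\[ 2\HH(E) - \Fav(E) = 2\HH(E \setminus R) + \int_{0}^{\pi} \|f_{\theta}\|_{1} \, d\theta. \]
\end{lemma}

\begin{proof}
The projection theorem gives $\Fav(E) = \Fav(R) = \int_{0}^{\pi}\int_{\R} \min\{N_{\theta},1\} \, dt \, d\theta$. Integrating \eqref{area} with $A = \R$ gives $2\HH(R) = \int_{0}^{\pi}\int_{\R} N_{\theta} \, dt \, d\theta$. Subtract the first identity from the second.
\end{proof}

\section{Proof of Theorem \ref{main} from two propositions}\label{s:main}

Fix $\delta \in (0,1]$ and a set $E \subset B(1)$ of finite length satisfying \eqref{hyp}. The objects $R,\tau,\mu,N_{\theta},f_{\theta}$ are those of Section \ref{ss:area}. Since $\Fav(L) = 2\HH(E)$, Lemma \ref{l:defect} shows that
\begin{equation}\label{defect} \HH(E \setminus R) \leq \delta \quad \text{and} \quad \int_{0}^{\pi} \|f_{\theta}\|_{1} \, d\theta \leq \delta. \end{equation}

\subsection{Step 1. Most points are flat}
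For $v \in (0,1]$, we call a point $x \in R$ \emph{$v$-flat} if
\begin{equation}\label{flat} \int_{B(x,r)} \sigma(\tau(y),y - x) \, d\mu(y) \leq 8vr \qquad \text{for all } r > 0. \end{equation}

\begin{proposition}\label{p:flat}
For every $v \in (0,1]$ there is a Borel set $G \subset R$ of $v$-flat points with $\mu(R \setminus G) \lesssim \delta/v^{2}$.
\end{proposition}

\subsection{Step 2. Most flat points lie on one graph}
The second proposition makes no further reference to Favard length.

\begin{proposition}\label{p:graph}
Let $v,\alpha \in (0,1]$, and let $G \subset R$ be a Borel set of $v$-flat points. Then $\mu(G \setminus \Gamma) \lesssim v/\alpha$ for some $\alpha$-Lipschitz graph $\Gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\alpha \in (0,1]$, apply both propositions with $v = (\alpha\delta)^{1/3}$. Together with \eqref{defect}, they give an $\alpha$-Lipschitz graph $\Gamma$ with
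\[ \HH(E \setminus \Gamma) \lesssim \delta + \frac{\delta}{v^{2}} + \frac{v}{\alpha} \leq 3\Big(\frac{\delta}{\alpha^{2}}\Big)^{1/3}. \]
This is \eqref{twoPar}. For $\alpha = \epsilon$ and $\delta = \epsilon^{5}/C$ it reads $\HH(E \setminus \Gamma) \lesssim C^{-1/3}\epsilon$, so it suffices to take $C$ large.
\end{proof}

\section{Proof of Proposition \ref{p:flat}}\label{s:flat}

For $\theta \in \R$ and $x \in R$, define
\[ \Bad_{\theta} = \{t \in \R : f_{\theta}(t) \geq 1 \text{ or } Mf_{\theta}(t) > 1\}, \qquad \Theta(x) = \{\theta : \pi_{\theta}(x) \in \Bad_{\theta}\}. \]
The supremum defining $Mf_{\theta}$ may be taken over rational $h$, so the condition $\theta \in \Theta(x)$ is Borel in $(x,\theta)$. It is $\pi$-periodic in $\theta$, and we regard the set $\Theta(x)$ of \emph{bad directions} at $x$ as a subset of $\T$. The proposition follows from the next two lemmas and Chebyshev's inequality, with $G = \{x \in R : |\Theta(x)| < v\}$.

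\begin{lemma}[Bad directions are rare]\label{l:rare}
We have $\int |\Theta(x)|^{2} \, d\mu(x) \lesssim \delta$.
\end{lemma}

\begin{proof}
For $s \in [0,1]$, the set $\{\theta \in \T : |\pi_{\theta}(\tau(x))| < s\}$ has measure $2\arcsin s \leq \pi s$. Taking $s = |\Theta(x)|/(2\pi)$, we see that $|\pi_{\theta}(\tau(x))| \gtrsim |\Theta(x)|$ on at least half of $\Theta(x)$. By Fubini's theorem and \eqref{area},
\[ \int |\Theta(x)|^{2} \, d\mu(x) \lesssim \int \int_{\Theta(x)} |\pi_{\theta}(\tau(x))| \, d\theta \, d\mu(x) = \int_{0}^{\pi} \int_{\Bad_{\theta}} N_{\theta}(t) \, dt \, d\theta. \]
Since $N_{\theta} \leq 1 + f_{\theta}$, the last inner integral is at most $|\Bad_{\theta}| + \|f_{\theta}\|_{1}$. This is $\lesssim \|f_{\theta}\|_{1}$ by Chebyshev's inequality and the maximal inequality. Now use \eqref{defect}.
\end{proof}

\begin{lemma}[Points with few bad directions are flat]\label{l:cones}
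If $x \in R$ and $|\Theta(x)| < v \leq 1$, then $x$ is $v$-flat.
\end{lemma}

\begin{proof}
Fix $r > 0$, and choose an open set $U \subset \T$ with $\Theta(x) \subset U$ and $|U| < v$. To each component $(a,b)$ of $U$ we associate the truncated cone
\[ X(a,b) = \{y \in B(x,r) \setminus \{x\} : \pi_{\theta}(y) = \pi_{\theta}(x) \text{ for some } \theta \in (a,b)\}. \]
These cones cover $R \cap B(x,r) \setminus \{x\}$. Indeed, if $y \in R \setminus \{x\}$ and $\pi_{\theta}(y) = \pi_{\theta}(x)$, then $N_{\theta}(\pi_{\theta}(x)) \geq 2$, so $\theta \in \Theta(x) \subset U$. It is therefore enough to show that
\begin{equation}\label{oneCone} \int_{X(a,b)} \sigma(\tau(y),y - x) \, d\mu(y) \leq 8(b - a)r, \end{equation}
and then sum over the components.

Let $y \in R \cap X(a,b)$, and let $\theta \in (a,b)$ be such that $e_{\theta} \perp y - x$. Since $b - a < \pi/2$, both coefficients in the identity
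\[ e_{\theta} = \frac{\sin(b - \theta)}{\sin(b - a)} \, e_{a} + \frac{\sin(\theta - a)}{\sin(b - a)} \, e_{b} \]
lie in $[0,1]$. Hence
\begin{equation}\label{endpoints} \sigma(\tau(y),y - x) = |\pi_{\theta}(\tau(y))| \leq |\pi_{a}(\tau(y))| + |\pi_{b}(\tau(y))|. \end{equation}
Moreover, $|\pi_{a}(y) - \pi_{a}(x)| = |(e_{a} - e_{\theta}) \cdot (y - x)| \leq h$, where $h = (b - a)r$. The endpoint $a$ is not in $U$, so it is not a bad direction, and $Mf_{a}(\pi_{a}(x)) \leq 1$. By \eqref{area},
\[ \int_{X(a,b)} |\pi_{a}(\tau(y))| \, d\mu(y) \leq \int_{\pi_{a}(x) - h}^{\pi_{a}(x) + h} (1 + f_{a}(t)) \, dt \leq 4h. \]
The same bound holds for the endpoint $b$, so \eqref{endpoints} gives \eqref{oneCone}.
\end{proof}

\section{Proof of Proposition \ref{p:graph}}\label{s:graph}

\subsection{Choosing the direction}
We may assume that $\mu(G) > 0$. For distinct $x,y \in G$, the triangle inequality \eqref{triangle} gives $\sigma(\tau(x),\tau(y)) \leq \sigma(\tau(x),x - y) + \sigma(\tau(y),y - x)$. By symmetry, and by \eqref{flat} with $r = 2$,
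\[ \int_{G}\int_{G} \sigma(\tau(x),\tau(y)) \, d\mu(y) \, d\mu(x) \leq 2\int_{G}\int_{G} \sigma(\tau(y),y - x) \, d\mu(y) \, d\mu(x) \leq 32v\mu(G). \]
So there is $x_{0} \in G$ such that $e = \tau(x_{0})$ satisfies
\begin{equation}\label{direction} \int_{G} \sigma(e,\tau(y)) \, d\mu(y) \leq 32v. \end{equation}
After a rotation about the origin, $e = (1,0)$.

\subsection{Removing the steep chords}
Call a pair of points $p,q \in G$ \emph{steep} if $|q_{2} - p_{2}| > \alpha|q_{1} - p_{1}|$. For such a pair, $\sigma(e,q - p) \geq \alpha/\sqrt{1 + \alpha^{2}} \geq \alpha/2$. Let $P \subset G$ be the set of points belonging to some steep pair. For $p \in P$, put
\[ r_{p} = \sup\{|q - p| : q \in G \text{ and } p,q \text{ is steep}\} \in (0,2], \qquad T_{p} = \{y \in G : |y_{1} - p_{1}| \leq r_{p}\}. \]
We claim that
\begin{equation}\label{strip} \alpha\mu(T_{p}) \lesssim vr_{p} + \int_{T_{p}} \sigma(e,\tau(y)) \, d\mu(y), \qquad p \in P. \end{equation}

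First, $T_{p} \subset B(p,2r_{p})$. Indeed, for $y \in T_{p}$, either the pair $p,y$ is steep and $|y - p| \leq r_{p}$, or it is not and $|y - p| \leq 2|y_{1} - p_{1}| \leq 2r_{p}$. Choose $q \in G$ such that $p,q$ is steep and $|q - p| \geq r_{p}/2$. Then $T_{p} \subset B(p,3r_{p}) \cap B(q,3r_{p})$. For $y \in T_{p} \setminus \{p,q\}$, we write $q - p = (y - p) - (y - q)$ to get
\[ \sigma(\tau(y),q - p) \leq \frac{|\det(\tau(y),y - p)| + |\det(\tau(y),y - q)|}{|q - p|}. \]
Here $|y - p|$ and $|y - q|$ are at most $6|q - p|$. Thus, by \eqref{triangle},
\[ \frac{\alpha}{2} \leq \sigma(e,q - p) \leq \sigma(e,\tau(y)) + 6\sigma(\tau(y),y - p) + 6\sigma(\tau(y),y - q). \]
Integrating over $T_{p}$, and using \eqref{flat} at $p$ and $q$ with radius $3r_{p}$, proves \eqref{strip}.

Apply the Besicovitch covering theorem to the intervals $[p_{1} - r_{p},p_{1} + r_{p}] \subset [-3,3]$, $p \in P$. It gives a countable set $P' \subset P$ whose intervals have bounded overlap and cover $\{p_{1} : p \in P\}$. Consequently, the strips $T_{p}$, $p \in P'$, have bounded overlap, their union $T$ contains $P$, and $\sum_{p \in P'} r_{p} \lesssim 1$. Summing \eqref{strip} over $P'$ and using \eqref{direction}, we obtain
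\[ \alpha\mu(T) \lesssim v\sum_{p \in P'} r_{p} + \int_{G} \sigma(e,\tau(y)) \, d\mu(y) \lesssim v. \]
The set $G \setminus T$ contains no steep pair, so it is the graph of an $\alpha$-Lipschitz function on a subset of $\R$. Extend this function to $\R$ with the same Lipschitz constant, and let $\Gamma$ be its graph. Then $\mu(G \setminus \Gamma) \leq \mu(T) \lesssim v/\alpha$. This proves Proposition \ref{p:graph}, and with it Theorem \ref{main}. \qed

\section{The two-segment example}\label{s:example}

The next proposition shows that \eqref{twoPar} is sharp up to the constant. Taking $\alpha = \epsilon \leq \tfrac{1}{4}$ and $m = 2\epsilon$, it also shows that Theorem \ref{main} fails with $\delta = 144\epsilon^{5}$.

\begin{proposition}
For all $\alpha,m \in (0,\tfrac{1}{2}]$ there is a union $E \subset B(1)$ of two disjoint segments of length $m$ such that
\begin{itemize}
\item[\textup{(1)}] $\Fav(E) \geq 2\HH(E) - 18\alpha^{2}m^{3}$,
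\item[\textup{(2)}] $\HH(E \setminus \Gamma) \geq m$ for every $\alpha$-Lipschitz graph $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E = I \cup J$, where $I$ is horizontal with midpoint $(-\tfrac{1}{2},0)$, and $J$ has direction $e_{3\alpha}$ and midpoint $(\tfrac{1}{2},0)$. If $p \in I$ and $q \in J$, then $|q_{1} - p_{1}| \geq \tfrac{1}{2}$ and $|q_{2} - p_{2}| \leq \tfrac{3}{2}\alpha m$. So, for $\theta \in [0,\pi)$, the projections $\pi_{\theta}(I)$ and $\pi_{\theta}(J)$ can only meet when $|\theta - \pi/2| \leq 3\alpha m$. For such $\theta$ we have $|\pi_{\theta}(I)| = m|\cos\theta| \leq 3\alpha m^{2}$. Therefore
\[ 2\HH(E) - \Fav(E) = \int_{0}^{\pi} |\pi_{\theta}(I) \cap \pi_{\theta}(J)| \, d\theta \leq 6\alpha m \cdot 3\alpha m^{2}, \]
which is (1). Any two chords of an $\alpha$-Lipschitz graph make an angle at most $2\arctan\alpha < 3\alpha$. Such a graph thus meets one of $I,J$ in at most one point, and (2) follows.
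\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes} A. S. Besicovitch, \emph{On the fundamental geometrical properties of linearly measurable plane sets of points (III)}, Math. Ann. \textbf{116} (1939), 349--357.

\bibitem{CDOV} A. Chang, D. D\k{a}browski, T. Orponen and M. Villa, \emph{Structure of sets with nearly maximal Favard length}, Anal. PDE \textbf{17} (2024), no. 4, 1473--1500; arXiv:2203.01279.

\bibitem{Dab1} D. D\k{a}browski, \emph{Quantitative Besicovitch projection theorem for irregular sets of directions}, arXiv:2211.16911.

\bibitem{Dab2} D. D\k{a}browski, \emph{Favard length and quantitative rectifiability}, arXiv:2408.03919.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{MO} H. Martikainen and T. Orponen, \emph{Characterising the big pieces of Lipschitz graphs property using projections}, J. Eur. Math. Soc. \textbf{20} (2018), no. 5, 1055--1073.

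\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Orp} T. Orponen, \emph{Plenty of big projections imply big pieces of Lipschitz graphs}, Invent. Math. \textbf{226} (2021), no. 2, 653--709.

\bibitem{Ste} S. Steinerberger, \emph{Quadratic Crofton and sets that see themselves as little as possible}, arXiv:2211.03259.

\bibitem{Tao} T. Tao, \emph{A quantitative version of the Besicovitch projection theorem via multiscale analysis}, Proc. Lond. Math. Soc. (3) \textbf{98} (2009), 559--584.

\end{thebibliography}

\end{document}
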